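\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\menu}{\mathcal{M}}
\newcommand{\info}{\mathcal{I}}

\begin{document}
\title{Public Data for an Informed Seller:\\ A Supporting-Line Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist holds a private belief about whether a buyer's value is high or low. She picks one signal from a menu and then sets a price. Ichihashi and Smolin showed that one public signal can reproduce whatever allocation the menu induces. We give a short, self-contained proof. The highest convex curve below the pricing probabilities that the menu makes attainable is a distribution function, and it defines the public signal. Each type's indifference line supports this curve, which verifies her pricing decision at every realization. The argument covers arbitrary menus, type distributions, and mixed strategies, and it reproduces the allocation type by type.
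\end{abstract}

\section{Introduction}

Platforms and regulators often decide which consumer data a firm may use when it sets prices. The appropriate data depend on what the firm already knows about its customers, and the firm usually knows this better than they do. A natural response is to offer several data products and let each firm select one.

\citet{is} show that such an offer achieves nothing when the buyer has two possible values. In their model, a seller with a private belief about the value chooses from a menu of signals and then posts a price. Their main theorem says that every allocation rule that arises in this way also arises when all sellers observe the same signal. Their characterization of welfare outcomes rests on this theorem.

This paper gives a simpler proof of it. Describe the seller's behavior by the probability $\beta$ of charging the high price to a high-value buyer and the probability $\alpha$ of charging it to a low-value buyer. Let $c(\beta)$ be the highest nondecreasing convex curve below the pairs that the menu allows. The public signal is a number that is uniformly distributed if the value is high and is distributed according to $c$ if the value is low. The slope of $c$ is then the likelihood ratio of the signal. A seller who chose $(\alpha,\beta)$ from the menu has an indifference line that supports $c$ at $\beta$. She therefore wants to charge the high price below the realization $\beta$ and the low price above it, and doing so gives her $(\alpha,\beta)$ again.

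The construction has two implications. First, the structural properties of allocations from which the original proof starts can be read off the curve. Second, the signal depends on the menu alone, so it continues to work if the seller also has private information about her cost.

\paragraph*{Related Literature}
The closest work is \citet[Proposition 2]{is}.\footnote{Numbering and comparisons refer to the arXiv version of that paper.} Their proof passes to direct mechanisms, shows that both pricing probabilities increase with the type, and derives an inequality for every triple of types. It then uses right-continuous versions of the two probabilities as distribution functions and appeals to a characterization of the likelihood ratio order. We keep their idea of one signal on which different types use different thresholds, but need none of these steps. In particular, we never compare two types. Because our thresholds are probabilities rather than types, gaps in the type space, atoms, and ties require no separate treatment.

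Second, the geometry comes from the comparison of binary-state experiments \citep{blackwell}. \citet{br} show that two finite experiments on two states have a least upper bound, found by taking the convex hull of their attainable sets. One can deduce the theorem for finite menus of finite signals from this fact, and our curve is the lower boundary of the corresponding hull. \citet[Proposition 2.2]{drs} characterize the curves that describe the optimal error trade-off of an experiment. The device of pairing a uniform distribution with a convex distribution function is taken from that literature. We do not invoke these results, and we have no need to rank signals or to determine which pairs the new signal can attain. One supporting line checks the seller's incentives directly.

Finally, an upper envelope of indifference lines is the usual way to construct a tariff in screening problems \citep{rochet}. Here $\beta$ acts as a quantity and $\alpha$ as a payment. \citet{kmzl} use convexity of the receiver's indirect utility to replace persuasion mechanisms by experiments when the type is independent of the state. \citet{gs} allow correlation and show that, in their setting, the sender's optimum does not require type reports.

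\section{Model}

The model is that of \citet{is}. A buyer values a good at $v\in\{L,H\}$, where $0<L<H$. The seller privately knows her type $\theta\in\Theta\subseteq[0,1]$, which is the probability that $v=H$. Types follow an arbitrary distribution $F$. A \emph{signal} $\info=(S,\pi)$ is a measurable space $S$ of realizations with two distributions $\pi(\cdot\mid L)$ and $\pi(\cdot\mid H)$ on it. Given the value, realizations are independent of the type.

A designer offers a nonempty menu $\menu$ of signals. The seller learns her type, selects one signal, sees its realization, and posts a price $p\in\mathbb{R}$. The buyer, who knows $v$, accepts or rejects. Trade gives $p$ to the seller and $v-p$ to the buyer, and no trade gives both zero. Players may randomize, and equilibrium means perfect Bayesian equilibrium.

An equilibrium determines an \emph{allocation rule}, which lists the probability of trade and the expected payment conditional on each value. The rule is \emph{implementable} if some equilibrium of some menu induces it.

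\section{Public Signal Construction}

We first write the seller's problem as a choice of a point in the plane. We then prove the theorem and illustrate the construction.

\subsection{The Seller's Problem}

Fix a menu. A \emph{plan} is a choice of a signal and of a price after each realization, both possibly random. Let $A\subseteq[0,1]^2$ be the set of pairs
\[
\alpha=\Pr(p=H\mid v=L),\qquad \beta=\Pr(p=H\mid v=H)
\]
generated by plans that use only the prices $L$ and $H$. The set $A$ is the same for all types. If the buyer accepts whenever $p\le v$, the pair $(\alpha,\beta)$ gives type $\theta$ the profit
\[
\Pi_\theta(\alpha,\beta)=L+\theta(H-L)\beta-(1-\theta)L\alpha .
\]
As usual in monopoly pricing, other prices and other responses by the buyer play no role. The Appendix contains the routine verification.

\begin{claim}\label{claim:prices}\emph{(Two Prices)}
In any equilibrium and for any type $\theta$, almost surely $p\in\{L,H\}$ and trade occurs exactly when $p\le v$. The type's pricing probabilities are given by a maximizer of $\Pi_\theta$ over $A$.
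\end{claim}

Types $0$ and $1$ know the value and charge it under every menu. Any other type maximizes
\begin{equation}\label{eq:objective}
r\beta-\alpha \quad\text{over }(\alpha,\beta)\in A,\qquad\text{where } r=\frac{\theta(H-L)}{(1-\theta)L}>0 .
\end{equation}

\subsection{From a Menu to a Single Signal}

\begin{proposition}\label{prop:public}\emph{(Public Signals)}
For every menu $\menu$ there is a signal $\hat\info$ with the following property. For every type distribution and every equilibrium of $\menu$, some equilibrium of $\{\hat\info\}$ gives each type the same joint distribution of value, price, and trade. In particular, a menu of one signal suffices for every implementable allocation rule.
\end{proposition}

\begin{proof}
\textit{Step 1: The signal.} Call a line $\ell:[0,1]\to\mathbb{R}$ \emph{admissible} if its slope is nonnegative and $\ell(\beta)\le\alpha$ for all $(\alpha,\beta)\in A$. Let $c$ be the pointwise supremum of the admissible lines. The zero line is admissible, so
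\begin{equation}\label{eq:below}
0\le c(\beta)\le\alpha\qquad\text{for all }(\alpha,\beta)\in A .
\end{equation}
Constant prices put $(0,0)$ and $(1,1)$ in $A$, so $c(0)=0$ and $c(1)\le1$. As a finite-valued supremum of nondecreasing lines, $c$ is nondecreasing, convex, and continuous. It is therefore the integral of its right derivative $c'\ge0$.\footnote{A supremum of lines is lower semicontinuous. A finite convex function on $[0,1]$ is continuous in the interior and lies below its chord, which makes it upper semicontinuous at the endpoints. It satisfies $c(y)-c(x)=\int_x^y c'(s)\,ds$ for $0<x<y<1$ \citep[Corollary 24.2.1]{rockafellar}, and continuity extends this identity to the endpoints.} Define $\hat\info$ on $S=[0,1]$ as follows:
\begin{itemize}
\item if $v=H$, then $s$ is uniform;
\item if $v=L$, then $s$ has density $c'$ on $[0,1)$ and the remaining mass $1-c(1)$ at $s=1$.
\end{itemize}

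\textit{Step 2: The seller's response.} Let the buyer accept whenever $p\le v$, so that the best price is always $L$ or $H$. Take a type $\theta\in(0,1)$ whose pair in the original equilibrium is $(\alpha,\beta)$. Optimality in \eqref{eq:objective} says exactly that her indifference line $\ell(x)=\alpha+r(x-\beta)$ is admissible. Thus $\ell\le c$, and \eqref{eq:below} gives $c(\beta)=\alpha=\ell(\beta)$. Since $\ell$ supports the convex function $c$ at $\beta$,
\begin{equation}\label{eq:slopes}
c'(s)\le r\ \text{ for } s<\beta,\qquad c'(s)\ge r\ \text{ for } \beta\le s<1 .
\end{equation}
After a realization $s<1$, her posterior is $\theta/(\theta+(1-\theta)c'(s))$. Price $H$ is then optimal if $c'(s)\le r$, and price $L$ is optimal if $c'(s)\ge r$. After $s=1$, she believes that $v=L$. By \eqref{eq:slopes}, it is optimal to charge $H$ when $s<\beta$ and $L$ otherwise. She then charges $H$ with probability $\beta$ if $v=H$ and with probability $c(\beta)=\alpha$ if $v=L$, as she did under $\menu$. Averaging over types gives the same allocation rule.
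\end{proof}

\subsection{A Menu of Two Signals}

Let $L=1$ and $H=2$, so that $r=\theta/(1-\theta)$. The menu has two signals. The first identifies a high-value buyer with probability $1/4$ and is otherwise silent. The second reports the value correctly with probability $3/4$. Following these signals yields $(\alpha,\beta)=(0,1/4)$ and $(1/4,3/4)$, respectively. Figure~\ref{fig:curve} shows the curve $c$, whose slopes are $0$, $1/2$, and $3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
\fill[blue!15] (0,0)--(0.25,0)--(0.75,0.25)--(1,1)--(0.75,1)--(0.25,0.75)--cycle;
\draw[->] (0,0)--(1.12,0) node[right] {$\beta$};
\draw[->] (0,0)--(0,1.1) node[left] {$\alpha$};
\draw[very thick] (0,0)--(0.25,0)--(0.75,0.25)--(1,1);
\draw[dashed,thick] (0.5,0)--(1,0.5) node[right] {$\ell$};
\fill (0.25,0) circle (0.012);
\fill (0.75,0.25) circle (0.012);
\node at (0.48,0.5) {$A$};
\node at (0.98,0.78) {$c$};
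\node[below] at (0.25,0) {$1/4$};
\node[below] at (0.75,0) {$3/4$};
\node[below] at (1,0) {$1$};
\node[left] at (0,0.25) {$1/4$};
\node[left] at (0,1) {$1$};
\end{tikzpicture}
\caption{The attainable set, the curve $c$, and the indifference line of type $\theta=1/2$.}\label{fig:curve}
\end{figure}

Merging realizations with the same likelihood ratio turns $\hat\info$ into
\[
\begin{array}{c|ccc}
 & s_1 & s_2 & s_3\\ \hline
v=L & 0 & 1/4 & 3/4\\
v=H & 1/4 & 1/2 & 1/4
\end{array}.
\]
Types in $(0,1/3)$ charge $H$ only after $s_1$ and so recover the first signal. Types in $(1/3,3/4)$ charge $H$ after $s_1$ and $s_2$ and so recover the second. Types above $3/4$ always charge $H$. Releasing independent draws of both original signals would not work: type $1/2$ could then attain $(1/4,13/16)$, which she strictly prefers to anything in $A$.

\section{Implications}

\subsection{Allocation Properties}

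The proof places every interior type on the graph of one nondecreasing convex function. This gives the two properties in Proposition 1 of \citet{is} for these types.

\begin{corollary}\label{cor:properties}\emph{(Allocation Properties)}
Let types $0<\theta_1<\theta_2<\theta_3<1$ have equilibrium pairs $(\alpha_i,\beta_i)$. Then $\alpha_i$ and $\beta_i$ are nondecreasing in $i$, and
\[
(\beta_3-\beta_2)(\alpha_2-\alpha_1)\le(\beta_2-\beta_1)(\alpha_3-\alpha_2).
\]
\end{corollary}

\subsection{Private Costs}

The signal $\hat\info$ is built from $A$, which does not involve the seller's payoffs. A second dimension of private information therefore need not restore any scope for screening.

\begin{corollary}\label{cor:costs}\emph{(Private Costs)}
Suppose that the seller privately knows $(\theta,k)$, where $\theta=\Pr(v=H\mid\theta,k)$ and $k\in[0,L)$ is a cost paid upon trade. Realizations are independent of $(\theta,k)$ given $v$. Then Proposition~\ref{prop:public} holds with the same signal $\hat\info$ for every joint distribution of $(\theta,k)$.
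\end{corollary}

\section{Conclusion}

With two values, the lower boundary of what a menu allows is a convex distribution function. That function defines a public signal, and the line that certifies a type's choice from the menu also certifies her response to the signal. The restriction to two values is what makes the boundary a curve. It cannot be dropped, since \citet[Example 1]{is} give a menu for three values that no public signal can replace.

\section*{Appendix: Proofs Omitted from the Main Text}

\begin{proof}[Proof of Claim~\ref{claim:prices}]
In equilibrium the buyer accepts $p<v$ and rejects $p>v$. Type $\theta$ can take any plan with prices in $\{L,H\}$ and lower both prices by an arbitrarily small amount. Her equilibrium profit is therefore at least $\sup_A\Pi_\theta$.

Now round her equilibrium prices, replacing $p\le L$ by $L$ and $p>L$ by $H$, and let the buyer accept when indifferent. This produces a pair in $A$ and never lowers her realized profit. Hence that pair maximizes $\Pi_\theta$, and her realized profit is almost surely unchanged by the rounding. It follows that almost surely one of three events occurs: trade at $p=L$, trade at $p=H=v$, or no trade with $p>L=v$. Prices outside $\{L,H\}$ thus earn nothing. They have probability zero, because otherwise she would gain by replacing them with $L/2$.
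\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:properties}]
By Step 2 of the proof of Proposition~\ref{prop:public}, $\alpha_i=c(\beta_i)$ and a line of slope $r_i$ supports $c$ at $\beta_i$, where $r_1<r_2<r_3$. A steeper line supports a convex function at a weakly larger point, so $\beta_1\le\beta_2\le\beta_3$. Since $c$ is nondecreasing, $\alpha_1\le\alpha_2\le\alpha_3$. The last inequality is the convexity of $c$ at these three points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:costs}]
For a seller with cost $k$, subtract $k$ from all prices and values. She then faces the original problem with values $0<L-k<H-k$ and the same set $A$. Claim~\ref{claim:prices} and Step 2 apply to her with $r=\theta(H-L)/((1-\theta)(L-k))$, and Step 1 is unchanged.
\end{proof}

\end{document}
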